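\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\title{From a single supermembrane to super Yang-Mills theory\\
in $p$+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain $p$+1-dimensional maximally supersymmetric $U(N)$ Yang-Mills
theory from one light-cone supermembrane on $R^{11-p}\times T^p$ for
every $p\le9$, including the case $p=3$ left open by Uehara and
Yamada. The membrane may have any genus, and its wrapping numbers
become the magnetic fluxes. We prove that, at fixed finite $N$, the
regularized membrane configurations are dense among all the Yang-Mills
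fields if and only if every one-cycle of $T^p$ comes from a cycle of
the membrane. For $p\ge3$ and $N$ at least twice the genus, the modes
of the two theories are then in one-to-one correspondence. Genus two
or three suffices for any flux on $T^3$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The eleven-dimensional supermembrane \cite{BST} and Matrix theory
\cite{BFSS} are connected by the matrix regularization, which turns the
light-cone membrane on $R^{11}$ into the quantum mechanics of
$N\times N$ matrices \cite{Hop,dWHN}. If these matrices are read as
coordinates of D0-branes, compactification on $T^p$ is a matter of
T-duality. It leads to $p$+1-dimensional super Yang-Mills theory on
the dual torus, with wrapped membranes appearing as magnetic fluxes
\cite{Tay,Sus,GRT,FHRS}.

Reaching the same theory from the membrane itself is harder, since the
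winding modes do not fit into the usual finite-dimensional
regularization \cite{dWPP}. The case of a circle was solved in
Refs.~\cite{SY,Ced,UY3}. Uehara and Yamada \cite{UY} treated $p=1,2$
by representing the star-commutator algebra of a toroidal membrane by
matrices which depend on $p$ continuous parameters. Every matrix
element is then determined by the Fourier coefficients of the
membrane, and for $p=2$ no mode is truncated. They left $p=3$ open,
pointing out that the Yang-Mills theory contains three kinds of
wrapping at once, and suggested that several membranes might be
needed. Later work on the wrapped membrane, such as
Refs.~\cite{OUY,GLR}, has concentrated on a toroidal membrane on $T^2$.

Membranes of higher genus can be regularized by Berezin-Toeplitz
quantization \cite{BMS,AIMS}. The work closest to ours in this
direction is that of Cornalba \cite{Cor}. By a variant of the Nahm
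transform \cite{BvB}, he associated to a holomorphic curve in a
complex torus a $U(N)$ gauge field on the dual torus, and found its
Chern classes. This gives particular Yang-Mills configurations. It
does not tell us whether one membrane accounts for all the fields of
the Yang-Mills theory, or whether distinct membrane configurations
remain distinct.

Our aim is to answer these two questions, and thereby to carry the
result of Ref.~\cite{UY} over to all $p$. We say that a membrane has
{\it full winding} if its one-cycles map onto $H_1(T^p,\Z)=\Z^p$. For
a connected membrane of genus $g$ with arbitrary winding, and for
$N\ge\max(g,1)$, we construct a map $Q$ from the membrane fields to
$U(N)$ Yang-Mills fields and prove the following.
\begin{enumerate}
\item[(I)] {\it On the image of a smooth configuration, the super
Yang-Mills action equals the supermembrane action up to $O(1/N)$. The
magnetic fluxes are exactly the wrapping numbers, and all the higher
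Chern characters vanish.}
\item[(II)] {\it At each fixed $N$, the image of $Q$ is dense in the
space of all smooth Yang-Mills fields of this sector if and only if
the winding is full.}
\item[(III)] {\it If the winding has rank at least three and $N\ge2g$,
then $Q$ is injective.}
\item[(IV)] {\it Every set of fluxes is realized by a membrane with
full winding. For $p=3$, the least genus is two if the three fluxes
have greatest common divisor one, and three otherwise.}
\end{enumerate}
The construction behind (I) is that of Ref.~\cite{Cor}, extended to
general time-dependent configurations with fermions. Its analytic
ingredients are of a known kind \cite{BMS,FU,MZ}. The main results are
(II) and (III), which to our knowledge are new. Together they say that
for $p\ge3$ the functions on one two-dimensional space sheet
correspond, mode by mode, to the $N\times N$ matrix fields on a
$p$-dimensional torus. All the statements concern classical fields.

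The paper is arranged as follows. Section \ref{S:lc} fixes the action
and the winding data. Section \ref{S:0} treats the unwrapped membrane
and prepares the estimates. We derive (I) in section \ref{S:p}, (II) in
section \ref{S:back} and (III) in section \ref{S:mode}. In section
\ref{S:3} we prove (IV) and spell out the 3+1-dimensional case. We
close with a summary and some remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supermembrane in the light-cone gauge}\label{S:lc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let the space sheet $C$ be a closed, connected, oriented surface of
genus $g$, with an area form $\omega$ of total area $(2\pi)^2$. In the
normalization of Ref.~\cite{UY}, the light-cone action is\footnote{As
in Ref.~\cite{UY}, $A$ is single-valued and the global constraints are
not imposed. The fields are smooth and $\tau$ runs over a finite
interval. The fermion is a finite sum of ordinary functions multiplied
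by Grassmann constants, and the estimates apply to each coefficient.}
\begin{gather}
 S=\frac{LT}{2}\int d\tau\int_C\omega\Bigl[(D_\tau X^i)^2
  -\frac{1}{2L^2}\{X^i,X^j\}^2+i\psi^TD_\tau\psi
  +\frac{i}{L}\psi^T\gamma^i\{X^i,\psi\}\Bigr],\label{action}\\
 D_\tau=\p_\tau-\frac1L\{A,\,\cdot\,\},\qquad
 \{f,h\}\,\omega=dh\wedge df .
\end{gather}
Here $i,j=1,\dots,9$, $T$ is the tension, $L$ is an arbitrary length
and $\gamma^i$ are the real symmetric $SO(9)$ gamma matrices. On a
torus with $\omega=d\rho\wedge d\sigma$, the bracket is
$\p_\sigma f\,\p_\rho h-\p_\rho f\,\p_\sigma h$.

We compactify $X^a$ ($a=1,\dots,p$) on circles of radii $L_a$ and
denote the other coordinates by $X^m$. The winding is the homomorphism
\begin{equation}
 w:H_1(C,\Z)\to\Z^p,\qquad w^a(c)=\frac{1}{2\pi L_a}\oint_c dX^a .
\end{equation}
We write $\Lambda$ for its image, so that full winding means
$\Lambda=\Z^p$. The rank of the winding is the rank of $\Lambda$.

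As a part of the regularization we fix a complex structure on $C$,
compatible with the orientation and independent of $\tau$. Any choice
will do. Together with $\omega$, it defines a metric. Let $\eta^a$ be
the harmonic one-form with the periods $w^a$, and fix a base point
$x_*\in C$. Then
\begin{equation}
 X^a=2\pi L_a\,u^a+Y^a,\qquad u^a(x)=\int_{x_*}^x\eta^a ,\label{Xa}
\end{equation}
where $Y^a$ is single-valued. The wrapping numbers are the integers
\begin{equation}
 n^{ab}=\int_C\eta^a\wedge\eta^b .\label{wrap}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From supermembrane to 0+1-D super Yang-Mills}\label{S:0}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we regularize single-valued functions on $C$. The
resulting formulae are known \cite{BMS}. We derive them because we
need them uniformly in a Wilson line, and because the same calculation
will handle the winding.

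Let $N\ge\max(g,1)$. Take a hermitian line bundle $\cL$ of degree
$N+g-1$ on $C$, with a unitary connection $\nabla$ of curvature
\begin{equation}
 \nabla^2=-iB\omega,\qquad B=\frac{N+g-1}{2\pi}.
\end{equation}
Let $\cV$ be the $2g$-dimensional space of real harmonic one-forms.
For $\beta\in\cV$, the connection $\nabla-i\beta$ has the same
curvature. We denote its $(0,1)$ part by $\db_\beta$, the kernel of
$\db_\beta$ by $H_\beta$, and the orthogonal projection onto $H_\beta$
by $\Pi_\beta$. Since the degree exceeds $2g-2$, Serre duality and the
Riemann-Roch theorem show that $\db_\beta$ is surjective and
$\dim H_\beta=N$ for every $\beta$. Hence $\Pi_\beta$ is real analytic
in $\beta$. If $\beta'\in\cV$ has all its periods in $2\pi\Z$, a gauge
transformation gives
\begin{equation}
 H_{\beta+\beta'}=e^{i\int_{x_*}^x\beta'}H_\beta .\label{large}
\end{equation}

To a function $f$ we assign the $N\times N$ matrix
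\begin{equation}
 Q(f)=\Pi_\beta\,f\,\Pi_\beta .\label{Qdef}
\end{equation}
It satisfies $Q(\bar f)=Q(f)^\dagger$ and $\|Q(f)\|\le\sup|f|$. In what
follows, $O(N^{-k})$ refers to the operator norm, with a constant which
depends on the metric and on finitely many derivatives of the
functions involved, but not on $\beta$.

Put $G=(\db_\beta\db_\beta^\dagger)^{-1}$, so that
$1-\Pi_\beta=\db_\beta^\dagger G\,\db_\beta$. Let $f$ and $h$ be real.
Using $[\db_\beta,f]=\db f$ and $\db_\beta\Pi_\beta=0$, we have
\begin{equation}
 \Pi_\beta fh\Pi_\beta-Q(f)Q(h)=\Pi_\beta f(1-\Pi_\beta)h\Pi_\beta
 =\Pi_\beta(\db f)^\dagger G\,(\db h)\Pi_\beta .\label{defect}
\end{equation}
To evaluate the right-hand side we use the Bochner-Kodaira formula on
$\cL$-valued $(0,1)$-forms,
\begin{equation}
 \db_\beta\db_\beta^\dagger=\bar\nabla^\dagger\bar\nabla+B+K ,
\end{equation}
where $\bar\nabla$ is the $(0,1)$ part of the full covariant derivative
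and $K$ is the Gauss curvature. For
$G_0=(B+\bar\nabla^\dagger\bar\nabla)^{-1}$, the resolvent identity and
the spectral theorem give
\begin{equation}
 G-G_0=O(N^{-2}),\qquad
 0\le B^{-1}-G_0\le B^{-2}\,\bar\nabla^\dagger\bar\nabla .\label{G0}
\end{equation}
Now let $s,s'\in H_\beta$ be unit vectors, and put $\chi=(\db h)s$ and
$\chi'=(\db f)s'$. Since $s$ is holomorphic,
$\bar\nabla\chi=(\bar\nabla\db h)s$. Thus the norms of $\chi$, $\chi'$,
$\bar\nabla\chi$ and $\bar\nabla\chi'$ are bounded independently of $N$
and $\beta$. By eq.~(\ref{G0}) and the Schwarz inequality for the
non-negative operator $B^{-1}-G_0$,
\begin{equation}
 \langle\chi',G\chi\rangle=B^{-1}\langle\chi',\chi\rangle+O(N^{-2}).
\end{equation}
The pointwise inner product of $\db f$ and $\db h$ is
$\frac12(df\cdot dh-i\{f,h\})$. With $\Theta=2\pi/N$, so that
$B^{-1}=\Theta+O(N^{-2})$, we arrive at
\begin{equation}
 \Pi_\beta(\db f)^\dagger G\,(\db h)\Pi_\beta
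 =\frac{\Theta}{2}\,Q\bigl(df\cdot dh-i\{f,h\}\bigr)+O(N^{-2}).
 \label{key}
\end{equation}
Only $df$ and $dh$ enter this equation, so it holds also for
multivalued $f$ and $h$.

Eqs.~(\ref{defect}) and (\ref{key}) give
\begin{align}
 Q(f)Q(h)&=Q(fh)+O(N^{-1}),\label{prod}\\
 [Q(f),Q(h)]&=i\Theta\,Q(\{f,h\})+O(N^{-2}).\label{comm}
\end{align}
Next, suppose that $\int_Cf\omega=0$. Then $f\omega$ is exact, and by a
partition of unity its primitive is a finite sum $\sum_jf_j\,dh_j$.
Hence $f=\sum_j\{h_j,f_j\}$. Commutators are traceless, so
eq.~(\ref{comm}) implies $\Tr\,Q(f)=O(1)$. Since $\Tr\,Q(1)=N$, we have
for any smooth $f$
\begin{equation}
 \frac{(2\pi)^2}{N}\Tr\,Q(f)=\int_Cf\omega+O(N^{-1}).\label{trace}
\end{equation}
For $\beta=0$, eqs.~(\ref{prod})--(\ref{trace}) turn the action of the
unwrapped membrane into that of Matrix theory. This is the case $p=0$
of the next section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
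\section{From supermembrane to $p$+1-D super Yang-Mills}\label{S:p}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we include the winding and prove (I). We set
$\beta=\theta_a\eta^a$ with $\theta\in\R^p$, and write $\db_\theta$,
$H_\theta$, $\Pi_\theta$ accordingly. Consider families
$s(\theta)\in H_\theta$ with
\begin{equation}
 s(\theta+2\pi e_a)=e^{2\pi iu^a}s(\theta),\label{bc}
\end{equation}
where $e_a$ is the $a$-th unit vector. By eq.~(\ref{large}), they are
the sections of a hermitian vector bundle $E$ of rank $N$ over the
dual torus $\hat T^p=\R^p/2\pi\Z^p$. It has the unitary connection
$\nabla_a=\Pi_\theta\,\p/\p\theta_a$. For single-valued $f$,
eq.~(\ref{Qdef}) now defines an adjoint field $Q(f)(\theta)$, i.e., a
section of $\mathrm{End}\,E$.

For a multivalued function $f=t_au^a+f_0$, with real constants $t_a$
and real single-valued $f_0$, we define
\begin{equation}
 \hat f=-it_a\frac{\p}{\p\theta_a}+f_0,\qquad
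 Q(f)=\Pi_\theta\hat f\,\Pi_\theta=-it_a\nabla_a+Q(f_0).
\end{equation}
The operators $\hat f$ preserve the boundary condition (\ref{bc}), are
formally self-adjoint and commute with one another. Moreover,
$\db_\theta=\db_0-i\theta_a\db u^a$ gives $[\db_\theta,\hat f]=\db f$.
These are the only properties used in eq.~(\ref{defect}), which
therefore holds with $f,h$ replaced by $\hat f,\hat h$. We
antisymmetrize it and use eq.~(\ref{key}). It follows that
{\it eq.~(\ref{comm}) holds for multivalued functions as well}. Both of
its sides are matrix-valued functions of $\theta$.

We now map the membrane fields to
\begin{equation}
 Z^a=Q(X^a)=-2\pi iL_a\nabla_a+Q(Y^a),\qquad Z^m=Q(X^m),\qquad
 \Psi=Q(\psi),
\end{equation}
and define the regularized action by
\begin{align}
 S_N=\frac{LT}{2}\int d\tau\,\frac{(2\pi)^2}{N}
 \int_{\hat T^p}\frac{d^p\theta}{(2\pi)^p}\,\Tr\Bigl[&(\cD_\tau Z^i)^2
 +\frac{1}{2L^2\Theta^2}[Z^i,Z^j]^2\nonumber\\
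 &+i\Psi^T\cD_\tau\Psi+\frac{1}{L\Theta}\Psi^T\gamma^i[Z^i,\Psi]\Bigr],
 \label{SN}
\end{align}
where $\cD_\tau=\p_\tau+\frac{i}{L\Theta}[Q(A),\,\cdot\,]$ and the
transpose acts on the spinor index. By eq.~(\ref{comm}), the matrices
\begin{equation*}
 \cD_\tau Z^i,\qquad (i\Theta)^{-1}[Z^i,Z^j],\qquad
 \cD_\tau\Psi,\qquad (i\Theta)^{-1}[Z^i,\Psi]
\end{equation*}
differ by $O(N^{-1})$ from the images of the single-valued functions
$D_\tau X^i$, $\{X^i,X^j\}$, $D_\tau\psi$ and $\{X^i,\psi\}$.
Eqs.~(\ref{prod}) and (\ref{trace}) then give
\begin{equation}
 S_N=S+O(N^{-1}).\label{conv}
\end{equation}

Next we bring eq.~(\ref{SN}) to the standard form. Let $\alpha$ be an
arbitrary constant of mass dimension $-2$, and put
\begin{gather}
 x^0=\kappa\tau,\quad \kappa=\frac{N\alpha}{2\pi L},\qquad
 x^a=\Sigma_a\theta_a,\quad \Sigma_a=\frac{\alpha}{2\pi L_a},
 \label{Tdual}\\
 Q(A)=\alpha A_0,\qquad Z^a=-i\alpha D_a,\qquad Z^m=\alpha\phi^m,\qquad
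 \Psi=\alpha\sqrt\kappa\,\lambda .
\end{gather}
Here $D_a=\Sigma_a^{-1}\nabla_a+iQ(Y^a)/\alpha$ is a unitary connection
on $E$, correctly normalized with respect to $x^a$. With
$D_0=\p_0+iA_0$ and $[D_\mu,D_\nu]=iF_{\mu\nu}$, we have
$\cD_\tau Z^a=\kappa\alpha F_{0a}$, $[Z^a,Z^b]=-i\alpha^2F_{ab}$ and
$[Z^a,Z^m]=-i\alpha^2D_a\phi^m$. Every term in the bracket of
eq.~(\ref{SN}) acquires the factor $\kappa^2\alpha^2$, and we obtain
\begin{align}
 S_N=\frac{1}{2g_{YM}^2}\int d^{p+1}x\,\Tr\Bigl[&F_{0a}^2
 -\frac12F_{ab}^2+(D_0\phi^m)^2-(D_a\phi^m)^2
 +\frac12[\phi^m,\phi^l]^2\nonumber\\
 &+i\lambda^T(D_0-\gamma^aD_a)\lambda
 +\lambda^T\gamma^m[\phi^m,\lambda]\Bigr].\label{SYM}
\end{align}
This is the action of $p$+1-dimensional maximally supersymmetric $U(N)$
Yang-Mills theory. The coupling constant is
\begin{equation}
 g_{YM}^2=\frac{\prod_a(2\pi\Sigma_a)}{2\pi T\alpha^3}
 =\frac{2\pi\,l_{11}^3\,\alpha^{p-3}}{L_1\cdots L_p},
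 \qquad T=(2\pi)^{-2}l_{11}^{-3}.\label{coupling}
\end{equation}
{\it Eq.~(\ref{Tdual}) contains the T-duality relation between
$\Sigma_a$ and $L_a$ for every genus and every $p$.} For $p=1,2$, the
radii and the coupling constant coincide with those of Ref.~\cite{UY}.

It remains to identify the sector. Since $\db_\theta$ is surjective,
$E$ is the index bundle of this family of operators. The twisting by
$\theta$ defines a line bundle on $\hat T^p\times C$ whose first Chern
class is $\xi=\pm\,d\theta_a\wedge\eta^a/2\pi$. The index theorem for
families \cite{AS} gives
$\mathrm{ch}\,E=\int_Ce^{c_1(\cL)+\xi}\,\mathrm{Td}(C)$. Because
$\xi^3=0$ and $\xi\wedge\omega=0$, this is
\begin{equation}
 \mathrm{ch}\,E=N+\frac12\int_C\xi^2
 =N-\sum_{a<b}n^{ab}\,\frac{d\theta_a\wedge d\theta_b}{(2\pi)^2}.
\end{equation}
Thus the instanton numbers and all the higher charges vanish. The
first Chern class is represented by $-\Tr F/2\pi$, and so
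\begin{equation}
 \frac{1}{2\pi}\int dx^adx^b\,\Tr F_{ab}=n^{ab}\qquad
 (\text{no sum}).\label{flux}
\end{equation}
Eqs.~(\ref{conv}), (\ref{SYM}) and (\ref{flux}) establish (I).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From super Yang-Mills back to supermembrane}\label{S:back}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The fields in eq.~(\ref{SYM}) are not yet known to be arbitrary, since
they are built from functions of only two spatial variables. In this
section we determine how much of the Yang-Mills theory they fill. From
now on $N$ is fixed.

Let $\cF$ be the space of smooth sections of $\mathrm{End}\,E$, with
the topology of uniform convergence of all derivatives. There is one
evident restriction on the image of $Q$. Put
\begin{equation}
 \Lambda^\perp=\{t\in\R^p\,|\,t\cdot k\in2\pi\Z\ \text{ for all }
 k\in\Lambda\}.
\end{equation}
For $t\in\Lambda^\perp$ the function $e^{it\cdot u}$ is single-valued on
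$C$. By eq.~(\ref{large}), each $\Phi=Q(f)$ then obeys
\begin{equation}
 \Phi(\theta+t)=e^{it\cdot u}\,\Phi(\theta)\,e^{-it\cdot u}
 \qquad(t\in\Lambda^\perp).\label{sym}
\end{equation}
For $t\in2\pi\Z^p$ this is just the boundary condition of an adjoint
field. Hence eq.~(\ref{sym}) expresses invariance under the compact
group $\Lambda^\perp/2\pi\Z^p$. Let $\cF_w\subset\cF$ be the subspace of
invariant fields. We show that there is no other restriction:
\begin{equation}
 \overline{Q(C^\infty(C))}=\cF_w .\label{dense}
\end{equation}
The argument combines Berezin's observation that a holomorphic kernel
is determined by its diagonal \cite{Ber} with a continuation around the
cycles of $C$.

By the Hahn-Banach theorem, it suffices to show that a continuous
linear functional on $\cF_w$ vanishes if it annihilates every $Q(f)$.
We compose such a functional with the average over
$\Lambda^\perp/2\pi\Z^p$. It then takes the form
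$\int d^p\theta\,\Tr(\Phi\,\cdot\,)$, where $\Phi$ is a
distribution-valued adjoint field obeying eq.~(\ref{sym}). In a local
orthonormal frame $s_I(\theta,x)$ of $E$, define
\begin{equation}
 \tilde\Phi(\theta;x,x')=e^{-i\theta\cdot(u(x)-u(x'))}
 \sum_{I,J=1}^N\Phi_{IJ}(\theta)\,s_I(\theta,x)\,s_J(\theta,x')^* ,
 \label{kernel}
\end{equation}
where $x$ and $x'$ lie on the universal cover $\tilde C$. This is
independent of the frame. It is smooth in $x,x'$ and a distribution in
$\theta$. By eq.~(\ref{sym}) it is periodic in $\theta$ under
$\Lambda^\perp$, so its Fourier coefficients vanish outside $\Lambda$.

Since $e^{-i\theta\cdot u}s_I$ is annihilated by $\db_0$, the kernel
\begin{equation}
 P(x,x')=\int_{\hat T^p}d^p\theta\;\tilde\Phi(\theta;x,x')
\end{equation}
is holomorphic in $x$ and antiholomorphic in $x'$. Our assumption reads
\begin{equation}
 0=\int_{\hat T^p}d^p\theta\,\Tr\bigl(\Phi\,Q(f)\bigr)
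 =\int_Cf(x)\,P(x,x)\,\omega
\end{equation}
for all $f$. Thus $P(x,x)=0$. In a local holomorphic frame, all the
Taylor coefficients of $P$ in $x$ and $\bar x'$ then vanish at a point
of the diagonal. As $\tilde C$ is connected, $P$ vanishes identically
on $\tilde C\times\tilde C$.

Now move $x$ around a closed curve $c$ on $C$, keeping $x'$ fixed.
Under the corresponding deck transformation $x\to cx$, the sections
$s_I$ are unchanged and $u$ is shifted by $w(c)$. Therefore
\begin{equation}
 0=P(cx,x')=\int_{\hat T^p}d^p\theta\;e^{-i\theta\cdot w(c)}\,
 \tilde\Phi(\theta;x,x').
\end{equation}
Hence the Fourier coefficients on $\Lambda$ vanish too. We conclude that
$\tilde\Phi=0$ and so $\Phi=0$, which proves eq.~(\ref{dense}). Taking
hermitian parts, we see that real functions suffice for hermitian
fields.

If the winding is full, $\cF_w=\cF$. If it is not, the field
$e^{ik\cdot\theta}\,1_N$ with $k\in\Z^p\setminus\Lambda$ lies outside the
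closed subspace $\cF_w$. The functions $A$, $Y^a$, $X^m$ and $\psi$ can
be chosen independently. {\it Thus a single membrane with full winding
approximates, with all derivatives, every connection and every adjoint
field on $E$ at finite $N$, and no other winding does so.} This is
(II).

In particular, for full winding, a configuration at which $S_N$ is
stationary under variations of the membrane fields satisfies all the
Yang-Mills equations of motion. Indeed, the left-hand sides of these
equations are orthogonal to a dense subspace of $\cF$ at each $\tau$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correspondence of the modes}\label{S:mode}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $p=0$ the map $Q$ discards all but $N^2$ modes. In this section we
show that it discards nothing if the winding has rank at least three,
which requires $g\ge2$, and $N\ge2g$. We assume that $f\in L^1(C)$
satisfies $Q(f)(\theta)=0$ for all $\theta$, and deduce that $f=0$
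almost everywhere. The idea is to make the Wilson line complex, so that
products of wave functions contain oscillating exponentials. A similar
device underlies Calder\'on's approach to inverse problems
\cite{Cal,GT}.

First, we continue in $\theta$. Define a real linear isomorphism $J$ of
$\cV$ by $(J\beta)^{0,1}=i\beta^{0,1}$. Up to a sign, it is the Hodge
star. For $\zeta=\theta+i\vartheta\in\mathbb{C}^p$, the operator
$\db_\zeta=\db_0-i\zeta_a(\eta^a)^{0,1}$ equals $\db_\beta$ with the
real form $\beta=\theta\cdot\eta+J(\vartheta\cdot\eta)$. It is therefore
surjective for every $\zeta$, and its kernels form a holomorphic vector
bundle over $\mathbb{C}^p$. Consider the pairing
\begin{equation}
 \int_Cf\,s'^*s\;\omega,\qquad s\in\ker\db_\zeta,\quad
 s'\in\ker\db_{\bar\zeta}.
\end{equation}
In local holomorphic frames it is holomorphic in $\zeta$. By assumption
it vanishes for real $\zeta$, and hence it vanishes for all $\zeta$. We
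take $\zeta$ purely imaginary. By the assumption on the rank, the span
of the $J\eta^a$ contains three linearly independent forms
$\beta^1,\beta^2,\beta^3$, and we obtain
\begin{equation}
 \int_Cf\,s'^*s\;\omega=0\qquad\text{for }s\in H_\beta,\ \
 s'\in H_{-\beta},\ \ \beta=q_j\beta^j,\ \ q\in\R^3 .\label{orth}
\end{equation}

Second, we recognize eq.~(\ref{orth}) as a Fourier transform in $q$.
Let $\cV_0\subset\cV$ be the lattice of forms with periods in $2\pi\Z$.
Any $s_0\in H_0$ extends to a smooth family $s_\beta\in H_\beta$ on the
whole of $\cV$,
\begin{equation}
 s_\beta=\sum_{\beta'\in\cV_0}\varphi(\beta-\beta')\,
 e^{i\int_{x_*}^x\beta'}\,\Pi_{\beta-\beta'}s_0 ,
\end{equation}
where $\varphi$ is a smooth function with $\varphi(0)=1$ and small
support. It obeys $s_{\beta+\beta'}=e^{i\int_{x_*}^x\beta'}s_\beta$ for
$\beta'\in\cV_0$. We extend a second vector $s'_0\in H_0$ in the same
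way. We cut $C$ along finitely many smooth curves to an open disc
$C_0\ni x_*$, and take the integrals $\int_{x_*}^x$ inside $C_0$. Then
$e^{-2i\int_{x_*}^x\beta}\,s'^*_{-\beta}s_\beta$ is a smooth function of
$\beta$ on the torus $\cV/\cV_0$, uniformly in $x$. Its Fourier
expansion gives
\begin{equation}
 s'_{-\beta}(x)^*s_\beta(x)=e^{2i\int_{x_*}^x\beta}
 \sum_{c\in H_1(C,\Z)}a_c(x)\,e^{i\oint_c\beta},\qquad
 \sum_c\sup_x|a_c(x)|<\infty .\label{four}
\end{equation}
In particular, $\sum_ca_c=s_0'^*s_0$. Define vectors in $\R^3$ by
\begin{equation}
 y^j(x)=2\int_{x_*}^x\beta^j,\qquad v^j(c)=\oint_c\beta^j .
\end{equation}
Eq.~(\ref{orth}) becomes
\begin{equation}
 \sum_c\int_{C_0}f(x)\,a_c(x)\,e^{iq\cdot(y(x)+v(c))}\,\omega=0
 \qquad(q\in\R^3).\label{FT}
\end{equation}

Third, we invert this transform. The real analytic form
$\beta^1\wedge\beta^2$ is not identically zero. Otherwise the ratio of
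the holomorphic parts of $\beta^1$ and $\beta^2$ would be a real-valued
meromorphic function, hence a real constant, contrary to their
independence. Thus $y$ is an immersion on an open set
$C_1\subset C_0$ of full measure. Let $j(x)>0$ be its Jacobian with
respect to $\omega$. By the area formula \cite[3.2.5]{Fed}, the
left-hand side of eq.~(\ref{FT}) equals
$\int_{\R^3}e^{iq\cdot z}\,r(z)\,d\mathcal{H}^2(z)$. Here
$\mathcal{H}^2$ is the two-dimensional Hausdorff measure and
\begin{equation}
 r(z)=\sum_{\substack{x\in C_1,\ c\in H_1(C,\Z)\\ y(x)+v(c)=z}}
 \frac{f(x)\,a_c(x)}{j(x)} .\label{dens}
\end{equation}
This series converges absolutely for $\mathcal{H}^2$-almost every $z$,
and $r$ is integrable. A finite measure is determined by its Fourier
transform, so $r(z)=0$ for $\mathcal{H}^2$-almost every $z$.

Fourth, we separate the sheets. The translates $y(C_1)+v(c)$ are covered
by countably many embedded pieces of surface. The points at which two
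pieces meet transversally lie on countably many curves, and so form an
$\mathcal{H}^2$-null set. We add to it the points at which the series
(\ref{dens}) fails to converge absolutely to zero for some pair
$s_0,s'_0$ from a fixed basis of $H_0$. Call the resulting null set
$\mathcal{N}$. The group $\Gamma=v(H_1(C,\Z))$ is countable and $y$ is
an immersion, so almost every $x_0\in C_1$ satisfies
$y(x_0)\notin\mathcal{N}+\Gamma$. Fix such a point and put
\begin{equation}
 I=\{x\in C_1\,|\,y(x)\in y(x_0)+\Gamma\}.
\end{equation}
For $x\in I$, a translate of the piece through $y(x)$ passes through
$y(x_0)$. It must be tangent there to the piece which comes from $x_0$.
If $q^0$ is the unit normal of the latter, $x$ is therefore a zero of
the non-zero harmonic form $q^0_j\beta^j$. Such a form is the real part
of a holomorphic one-form and has at most $2g-2$ zeros. Hence $I$ has
at most $2g-2$ points, one of which is $x_0$.

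We now sum $r(z)=0$ over $z\in y(x_0)+\Gamma$. Each pair $(x,c)$ with
$x\in I$ occurs exactly once, and the sum converges absolutely by
eq.~(\ref{four}). The result is
\begin{equation}
 \sum_{x\in I}\frac{f(x)}{j(x)}\,s_0'(x)^*s_0(x)=0 .\label{finite}
\end{equation}
By sesquilinearity this holds for all $s_0,s_0'\in H_0$.

Finally, divide $I\setminus\{x_0\}$ into two sets $I_1$ and $I_2$ of at
most $g-1$ points each. The bundle $\cL(-I_1-x_0)$ has degree at least
$N-1\ge2g-1$, so its first cohomology vanishes. Thus the values of a
section in $H_0$ can be prescribed freely on $I_1\cup\{x_0\}$, and
likewise on $I_2\cup\{x_0\}$. We choose $s_0$ vanishing on $I_1$ and
$s_0'$ vanishing on $I_2$, with neither vanishing at $x_0$.
Eq.~(\ref{finite}) gives $f(x_0)=0$. This proves (III).

Let us combine (II) and (III) for full winding, $p\ge3$ and $N\ge2g$.
We equip the real functions and the hermitian adjoint fields with the
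inner products
\begin{equation}
 \int_Cfh\,\omega,\qquad
 \frac{(2\pi)^2}{N}\int_{\hat T^p}\frac{d^p\theta}{(2\pi)^p}\,
 \Tr(\Phi\Phi').
\end{equation}
Between the corresponding Hilbert spaces, $Q$ has a smooth kernel and is
therefore compact. It is injective and has dense range. Its singular
value decomposition thus provides a {\it complete} orthonormal system
$f_k$ of smooth functions on $C$, and a {\it complete} orthonormal
system $M_k$ of smooth adjoint fields, such that
\begin{equation}
 Q(f_k)=b_k\,M_k,\qquad b_k>0 .\label{svd}
\end{equation}
For example, $X^m=\sum_kX^m_kf_k$ is mapped to
$\alpha\phi^m=\sum_kb_kX^m_kM_k$. {\it Each mode of the membrane
corresponds to exactly one mode of the Yang-Mills theory, and
conversely.}

The result of Ref.~\cite{UY} for $p=2$ has this form. Take the square
torus with $2\pi u^1=\rho$ and $2\pi u^2=\sigma$. Then
$[Q(\sigma),Q(\rho)]=i\Theta$ exactly, and $Q$ is the anti-Wick ordering
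on the covering plane, so that
\begin{equation}
 Q(e^{ik_1\sigma+ik_2\rho})=e^{-\pi(k_1^2+k_2^2)/2N}\,
 e^{ik_1Q(\sigma)+ik_2Q(\rho)} .
\end{equation}
The Gaussian plays the role of $b_k$. The unitary factors obey the
star-commutator algebra which is represented in Ref.~\cite{UY} by clock
and shift matrices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From supermembrane to 3+1-D super Yang-Mills}\label{S:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we find the membranes with full winding and prescribed
fluxes, and then specialize to $T^3$. Let $\varepsilon_j$ and
$\tilde\varepsilon_j$ ($j=1,\dots,g$) be a symplectic basis of the
harmonic forms with integer periods, with
$\int_C\varepsilon_j\wedge\tilde\varepsilon_k=\delta_{jk}$. Given any
antisymmetric integer matrix $n^{ab}$, take $g=p$ and
\begin{equation}
 \eta^a=\varepsilon_a+\sum_{b<a}n^{ba}\,\tilde\varepsilon_b .\label{gp}
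\end{equation}
The wrapping numbers (\ref{wrap}) are then $n^{ab}$. The winding is
full, since the cycles dual to the $\varepsilon_a$ are mapped to the
unit vectors.

The least possible genus is also easy to determine. By a change of
basis of $\Z^p$, we bring $n^{ab}$ to a sum of blocks
$\bigl(\begin{smallmatrix}0&d_j\\-d_j&0\end{smallmatrix}\bigr)$, with
positive integers $d_1|d_2|\cdots$, and a zero block. Let $\nu$ be the
number of $d_j$ equal to one. Each such block is realized by one
handle, with the forms $\varepsilon_j,\tilde\varepsilon_j$. The other
$p-2\nu$ directions are realized by eq.~(\ref{gp}). This uses $p-\nu$
handles in all.

Conversely, choose a prime $\ell$ which divides every $d_j\neq1$. For
full winding, the classes of the $\eta^a$ span a $p$-dimensional
subspace of the symplectic vector space $H^1(C,\Z/\ell\Z)$. The
intersection form has rank $2\nu$ on this subspace. Its null space, of
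dimension $p-2\nu$, lies in the symplectic complement, of dimension
$2g-p$. Hence $g\ge p-\nu$, and we have
\begin{equation}
 g_{\rm min}=p-\nu .\label{gmin}
\end{equation}
For $p=3$ with non-zero flux there is one block, and $d_1$ is the
greatest common divisor of $n^{12}$, $n^{23}$ and $n^{31}$. For zero
flux $\nu=0$. This proves (IV).

Eq.~(\ref{gmin}) explains the range of Ref.~\cite{UY}. Among the cases
with $p\ge1$, a toroidal membrane can have full winding only for $p=1$,
and for $p=2$ with unit wrapping. On $T^3$ its winding has rank at most
two. By eq.~(\ref{dense}) it then gives only fields which are invariant
along some direction of the dual torus.

A membrane of genus three has no such restriction. Take
\begin{equation}
 \eta^1=\varepsilon_1+n^{31}\tilde\varepsilon_3,\qquad
 \eta^2=\varepsilon_2+n^{12}\tilde\varepsilon_1,\qquad
 \eta^3=\varepsilon_3+n^{23}\tilde\varepsilon_2 .
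\end{equation}
This winding is full, and each handle carries one of the three kinds of
wrapping. {\it The regularization of this one membrane is
3+1-dimensional $\mathcal{N}=4$ $U(N)$ Yang-Mills theory with the three
fluxes $n^{12}$, $n^{23}$, $n^{31}$. Its fields are dense among all the
Yang-Mills fields for $N\ge3$, and the modes correspond one to one for
$N\ge6$.} If the fluxes have greatest common divisor one, we may use
genus two, and these bounds become $N\ge2$ and $N\ge4$. The arbitrary
constant $\alpha$ drops out of eq.~(\ref{coupling}), leaving
\begin{equation}
 g_{YM}^2=\frac{2\pi\,l_{11}^3}{L_1L_2L_3}.
\end{equation}
This is the inverse relation between the coupling and the volume of
$T^3$ which is known from D-branes \cite{Sus,GRT,FHRS}. No D-brane has
been used in deriving it here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
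We have regularized the light-cone supermembrane of any genus and any
winding on $R^{11-p}\times T^p$. The procedure has three steps:
(i) {\it Put a line bundle of degree $N+g-1$ on the space sheet.}
(ii) {\it Twist it by Wilson lines along the winding one-forms.}
(iii) {\it Project the membrane fields onto its holomorphic sections.}
The Wilson lines become the coordinates of the dual torus, and the
action becomes that of $p$+1-dimensional super Yang-Mills theory. We
have determined the closure of the set of fields so obtained at finite
$N$, and have shown that no mode is truncated when the winding has rank
at least three and $N\ge2g$. The difficulty on $T^3$ noted in
Ref.~\cite{UY} is thus due to the toroidal topology, and one connected
membrane of higher genus removes it.

Some limits of these results should be kept in mind. The closure in
(II) is necessary, because $Q(f)$ is real analytic in $\theta$. The
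estimate (\ref{conv}) holds for a fixed smooth configuration as
$N\to\infty$, whereas (II) and (III) hold at fixed $N$. Since
$b_k\to0$, a general Yang-Mills field may require large high modes on
the membrane, for which $S_N$ need not be close to $S$. We have not
compared the quantum theories, and for $p\ge4$ the Yang-Mills theory is
in any case not a complete description of M-theory on $T^p$ \cite{Sei}.

Two questions remain within the classical setting. The proof of (III)
uses the fact that surfaces in $\R^3$ which are not tangent meet in a
set of zero area. It therefore does not decide whether $Q$ is injective
for $g\ge2$ when the winding has rank one or two. It would also be
useful to know how fast the $b_k$ decay, since this governs how
smoothness on the dual torus is reflected on the space sheet.

\end{document}
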